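\documentclass[prb,amsmath,amssymb,onecolumn]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\varepsilon}
\def\Prob{{\rm Prob}}

\begin{document}

\title{Conductance distribution of strongly disordered systems from cubes to wires:\\ exact insulating limit of the generalized DMPK equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Dorokhov-Mello-Pereyra-Kumar (DMPK) equation predicts that the conductance of a three dimensional insulator is not log-normally distributed, but the distribution has been calculated only with uncontrolled approximations. We obtain it exactly in the insulating limit, for any number of channels $N$ and any level repulsion $0<\gamma_{12}\le4$. It is given by an explicit series which, for large $N$, depends on $\gamma_{12}$ and on the disorder parameter $\Gamma$ only through $\eps=\gamma_{12}/\sqrt{2\Gamma}$. We prove that the error is at most of order $\sqrt\Gamma$, up to logarithms. The crossover from three dimensional to quasi one dimensional statistics occurs at a length $L_z\sim L^2/\xi$, where $L$ is the width and $\xi$ the localization length. The analytic formula of Muttalib, Marko\v{s} and W\"olfle corresponds to the first two terms of the series, which suffice only for $\eps\gg1$. For a cube the series must be summed to all orders.
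\end{abstract}

\maketitle

\section{Introduction}

In quasi one dimension (Q1D) the conductance $g$ of a long disordered wire is log-normally distributed. This follows from the DMPK equation \cite{dmpk}, whose solution is known \cite{exact}. Simulations of strongly disordered samples in three dimensions (3D) give instead a narrower, skewed distribution of $\ln g$ \cite{markos,somoza}. A generalized DMPK equation \cite{gdmpk} has been proposed for such systems, and its numerical solution reproduces these features \cite{brndiar}.

Muttalib, Marko\v{s} and W\"olfle \cite{mmw} reduced the parameters of this equation to two, a disorder parameter $\Gamma$ and a level repulsion $\gamma_{12}$. They calculated $P(g)$ by dropping the interaction in the associated Schr\"odinger problem and using a saddle point approximation. The most advanced calculation we know of is that of Douglas and Muttalib \cite{dm}. They factorized the $N$-level Green's function into one- and two-level parts and integrated out the higher levels in mean field theory. For a cube they found ${\rm var}\ln g\sim|\langle\ln g\rangle|/\ln|\langle\ln g\rangle|$ and a skewness near $1.1$. Neither calculation has an error bound, and they disagree about the variance. The difficulty is that many levels compete for the lowest position when $\gamma_{12}$ is small, and their interaction, although weak, has infinite range.

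In this paper we determine the distribution in the insulating limit of the same model, with a proven error bound, for all sample shapes from the cube to the wire. Section II defines the model. In Sec.~III we relate it to ranked diffusion and state the main result. The joint density of ranked diffusion is known from the Bethe ansatz \cite{ledoussal,flack}. In Sec.~IV we integrate it exactly to get the distribution of the lowest level, in a form that allows $N\to\infty$. Section V proves the error bound. In Sec.~VI we discuss the crossover from 3D to Q1D and locate the results of Refs.~\cite{mmw,dm} at its two ends. Section VII is a summary.

\section{The generalized DMPK equation}

A sample of size $L\times L\times L_z$ has $N\propto L^2$ channels and conductance
\be
g=\sum_{a=1}^N\frac1{\cosh^2x_a},\qquad 0\le x_1\le\dots\le x_N .
\ee
The generalized DMPK equation for the levels $x_a$ contains a phenomenological matrix $K$. The model of Refs.~\cite{mmw,dm} sets $K_{aa}=K_{11}$ and $2K_{ab}/K_{aa}=\gamma_{12}\equiv\gamma$ for $a\ne b$. With $\ell$ the mean free path and $\xi=2\ell/K_{11}$, we use the variable
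\be
t=\frac{L_z}{\xi}=\frac1{2\Gamma}.
\ee
The equation then reads
\be\label{gdmpk}
\frac{\partial p}{\partial t}=\frac12\sum_a\frac{\partial}{\partial x_a}
\Big[\frac{\partial p}{\partial x_a}+p\frac{\partial\Omega}{\partial x_a}\Big],\qquad
\Omega=-\gamma\sum_{a<b}\ln(\sinh^2x_b-\sinh^2x_a)-\sum_a\ln\sinh2x_a .
\ee
All levels start at zero, and there is no flux through the boundaries. The insulating regime is $t\gg1$. In a 3D insulator $\gamma\propto\xi/L$, while $\gamma=1,2,4$ gives the ordinary DMPK equation.

We work with the Langevin form of Eq.~(\ref{gdmpk}),
\be\label{x}
dx_a=dB_a+\Big\{\coth2x_a+\frac\gamma2\sum_{b\ne a}\big[\coth(x_a-x_b)+\coth(x_a+x_b)\big]\Big\}d\tau ,
\ee
where $0\le\tau\le t$ and the $B_a$ are independent standard Brownian motions. Levels can collide when $\gamma<1$, but the equation remains well posed by the following result \cite{cepa}. Let the potential be a sum of convex functions of linear forms, each smooth on $(0,\infty)$ and infinite at $0$. Then there is a unique strong solution from any point of the closed domain. It spends zero time on the boundary and needs no boundary term, and each force is integrable in time.

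\section{Level dynamics in the strong disorder limit}

In an insulator the levels lie far from the origin and fluctuate over distances much larger than unity. This suggests replacing each $\coth$ in Eq.~(\ref{x}) by the sign of its argument. A similar replacement was made in the mean field step of Ref.~\cite{dm}. After subtracting the common drift $\tau$ one obtains
\be\label{y}
dy_a=dB_a+\gamma(a-1)\,d\tau+dJ_{a-1}-dJ_a,\qquad y_a(0)=0 .
\ee
Here $J_0=J_N=0$, and the nondecreasing process $J_a$ maintains the order of the levels, growing only when $y_a=y_{a+1}$. The $y_a$ are the ordered positions of Brownian particles with a drift proportional to their rank \cite{palpitman,ledoussal}. By Brownian scaling, the distribution of $Y_a=y_a(t)/\sqrt t$ depends only on $N$ and on
\be
\eps=\gamma\sqrt t=\frac{\gamma_{12}}{\sqrt{2\Gamma}} .
\ee
We define
\be
F_{N,\eps}(s)=\Prob(Y_1>s),\qquad S=-\frac{\ln g+2t}{2\sqrt t},\qquad \omega=\ln\big[t(N+1/\gamma)\big].
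\ee

Our main result has two parts. First, $F_{N,\eps}$ is given exactly by Eq.~(\ref{FN}) below, and its limit $N\to\infty$ by Eq.~(\ref{Finf}). Second, there is an absolute constant $C$ such that for all $N\ge1$, $0<\gamma\le4$, $t\ge3$ and real $s$,
\be\label{main}
F_{N,\eps}(s+\delta)-\delta\le\Prob\big(\ln g<-2t-2s\sqrt t\,\big)\le F_{N,\eps}(s-\delta)+\delta,
\qquad \delta=\frac{C\omega^5}{\sqrt t}.
\ee
For $t\ge\omega^{10}$ the moments satisfy
\be\label{moments}
\big|\langle S^k\rangle-\langle Y_1^k\rangle\big|\le C_k\,\omega^{5+k/2}/\sqrt t .
\ee
At fixed disorder and $L_z\ge L$ we have $\omega=O(\ln L_z)$, so the errors vanish uniformly over all such shapes. To put their size in context, multiplying $g$ by a constant already shifts $S$ by order $t^{-1/2}$.

Throughout, $\varphi$ and $\Phi$ denote the standard normal density and distribution function, and $v_+=\max(v,0)$.

\section{$P(g)$ in the insulating limit}

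\subsection{Integration over the levels}

Let $\mu_a=(a-1)\eps$. In the sector $Y_1<\dots<Y_N$ the joint density is
\be\label{bethe}
p(Y)=N!\prod_ae^{\mu_aY_a-\mu_a^2/2}\int\prod_a\frac{dw_a}{2\pi i}\,e^{w_a^2/2-w_aY_a}\prod_{a<b}\frac{w_b-w_a}{w_b-w_a+\eps},
\ee
with all $w_a$ on one vertical line, which is arbitrary. This is the main formula of Sec.~II of Flack \textit{et al.}~\cite{flack}, based on the propagator of the repulsive Bose gas \cite{bose}. We have taken their coupling equal to $\eps$ and their time equal to $1/2$, and translated all particles by $(N-1)\eps/2$.

For ${\rm Re}\,w_a>\mu_N$ the integral over $s<Y_1<\dots<Y_N$ converges absolutely, and
\be
\int\prod_adY_a\,e^{-(w_a-\mu_a)Y_a}=\prod_{j=1}^N\frac{e^{-s(w_j-\mu_j)}}{\sum_{a\ge j}(w_a-\mu_a)} .
\ee
We now symmetrize, as Tracy and Widom did for the exclusion process \cite{tw}. The pair factor in Eq.~(\ref{bethe}) equals $D(w)\prod_{a<b}[1+\eps/(w_a-w_b)]$, where
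\be
D(w)=\prod_{a<b}\frac{(w_a-w_b)^2}{(w_a-w_b)^2-\eps^2}
\ee
is symmetric and lies in $[0,1]$ on the contour. With $v_a=w_a-\mu_N$, the sum over permutations is
\be\label{sym}
\sum_\sigma\prod_{a<b}\Big(1+\frac{\eps}{v_{\sigma(a)}-v_{\sigma(b)}}\Big)
\prod_{j=1}^N\Big[\sum_{a\ge j}v_{\sigma(a)}+\eps\binom{N-j+1}2\Big]^{-1}=\prod_a\frac1{v_a}.
\ee
To prove this, fix $\sigma(1)=i$ and use the identity for $N-1$ variables. The claim reduces to
\be
\sum_iv_i\prod_{b\ne i}\Big(1+\frac\eps{v_i-v_b}\Big)=\sum_iv_i+\eps\binom N2 .
\ee
The left side is the sum of the residues of $(z/\eps)\prod_b[1+\eps/(z-v_b)]$, and the right side is the coefficient of $1/z$ in its expansion at infinity. This proves Eq.~(\ref{sym}). Writing $E(w)=e^{(w-s)^2/2}$, we obtain
\be\label{Nfold}
F_{N,\eps}(s)=\prod_{m=0}^{N-1}\frac1{E(m\eps)}\int_{{\rm Re}\,w>\mu_N}D(w)\prod_{a=1}^N\frac{E(w_a)}{w_a-\mu_N}\frac{dw_a}{2\pi i}.
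\ee

\subsection{The limit of many channels}

To take $N$ large we move the contour to the left. Define
\be
H_k(w)=\frac{E(w)\,(w-k\eps)}{[w-(k-1)\eps]\,(w-N\eps)},\qquad
I_k^\pm=\int D(w_1,\dots,w_k)\prod_{j=1}^kH_k(w_j)\frac{dw_j}{2\pi i},
\ee
with $I_0^\pm=1$. The common contour lies in $(k-1)\eps<{\rm Re}\,w<N\eps$ for $I_k^+$ and in ${\rm Re}\,w<(k-1)\eps$ for $I_k^-$. The integral in Eq.~(\ref{Nfold}) is $I_N^+$.

Move the $k$ contours across the pole $w_*=(k-1)\eps$ one at a time, by a distance smaller than $\eps$. No pole of $D$ is crossed. At most one variable contributes a residue, because $D$ vanishes when two arguments coincide. The residue of $H_k$ is $E(w_*)/(N-k+1)$, and each remaining variable acquires the weight
\be
H_k(w)\frac{(w-w_*)^2}{(w-w_*)^2-\eps^2}=H_{k-1}(w),
\ee
which is regular at $w_*$. Therefore
\be\label{rec}
I_k^+=I_k^-+\frac{k\,E((k-1)\eps)}{N-k+1}\,I_{k-1}^+ .
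\ee
Iterating from $k=N$ gives
\be\label{FN}
F_{N,\eps}(s)=\sum_{k=0}^N\binom Nk\exp\Big[-\frac12\sum_{m=0}^{k-1}(s-m\eps)^2\Big]\,I_k^- .
\ee

On the line ${\rm Re}\,w=-\eps$ we have $|w-N\eps|\ge N\eps$ and $|w-k\eps|/|w-(k-1)\eps|\le1+1/k$. The $k$th term is thus bounded by $e\,[E(-\eps)/\eps]^k/k!$ for every $N$. By dominated convergence $F_{N,\eps}$ tends, locally uniformly in $s$ and $\eps>0$, to
\be\label{Finf}
F_\eps(s)=\sum_{k=0}^\infty\frac{(-1)^k}{k!\,\eps^k}\,e^{-\frac12\sum_{m=0}^{k-1}(s-m\eps)^2}
\int_{{\rm Re}\,w<0}D(w)\prod_{j=1}^ke^{(w_j-s)^2/2}\,\frac{w_j-k\eps}{w_j-(k-1)\eps}\,\frac{dw_j}{2\pi i}.
\ee

\section{Validity of the approximation}

The forces omitted in Eq.~(\ref{y}) are singular, and their number grows as $N^2$. We now control them and prove Eqs.~(\ref{main}) and (\ref{moments}). Below, $c$ and $C$ denote positive absolute constants. We may assume that $t\ge\omega^{10}$ and that $t$ is large, since Eq.~(\ref{main}) is trivial otherwise.

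We introduce an intermediate system, driven by the same $B_a$ and started at zero:
\be\label{u}
du_a=dB_a+\frac\gamma2\sum_{b\ne a}\Big[1+\coth\frac{u_a-u_b}\eta\Big]d\tau,\qquad 0<\eta\le1 .
\ee
Its drift is $\gamma(a-1)$ plus a repulsion $f(d)=\gamma/(e^{2d/\eta}-1)$ between each pair of levels at distance $d$. We take $\eta=1$ unless stated otherwise, and write $u_{ba}=u_b-u_a$. Statements about $u$ and $y$ will be needed for $n$ levels with $n\le N+1/\gamma$, so that $nt\le e^\omega$.

\subsection{Bounds on the levels}

Since $d\,f(d)\le\gamma\eta/2$, Eqs.~(\ref{y}) and (\ref{u}) give
\be
\tfrac12\,d|u-y|^2=\sum_{a<b}f(u_{ba})(u_{ba}-y_{ba})\,d\tau-\sum_ku_{k+1,k}\,dJ_k\le\gamma\eta n^2d\tau .
\ee
Hence $u\to y$ as $\eta\to0$, and we regard $y$ as the case $\eta=0$.

Next consider the partial sums $A_k=\sum_{a\le k}(u_a-y_a)$, with $A_0=A_n=0$. The repulsion lowers them, so $dA_k\le dJ_k$. Fix $\theta>0$. If an index $0<k<n$ maximizes $A_k-\theta k(n-k)$, the second difference at $k$ is nonpositive. This means $y_{k+1,k}\ge u_{k+1,k}+2\theta>0$, so $J_k$ is constant near that time. The maximum therefore never rises above its initial value zero. Letting $\theta\to0$ gives $A_k\le0$. Since $\sum_a(r-u_a)_+=\max_k(kr-\sum_{a\le k}u_a)$, we conclude that
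\be\label{major}
u_1\le y_1,\qquad \sum_a(r-u_a)_+\ge\sum_a(r-y_a)_+\quad\text{for all }r .
\ee

For a lower bound on the levels, let $V=\sum_aV_a$ with $V_a=e^{-\lambda[u_a-\gamma(a-1)\tau]}$ and $\lambda>0$. The drift of $V$ is
\be
\tfrac12\lambda^2V+\lambda\sum_{a<b}f(u_{ba})(V_a-V_b).
\ee
A term of the sum is positive only if $u_{ba}>\gamma(b-a)\tau$, and then $V_a-V_b\le\lambda u_{ba}V_a$. Using $d\,f(d)\le\gamma e^{-d}/2$ and summing over $b$, we bound the drift by $\frac12\lambda^2[1+\min(\gamma n,1/\tau)]V$. The integral of the square bracket up to $\tau\le t$ is a function $\sigma(\tau)\le\tau+4\omega$. Thus $Ve^{-\lambda^2\sigma/2}$ is a positive supermartingale, and
\be\label{V}
\langle V(\tau)\rangle\le n\,e^{\lambda^2(\tau+4\omega)/2}.
\ee
This holds for all $0<\eta\le1$, and by Fatou's lemma also for $\eta=0$.

\subsection{The boundary at $x=0$}

We use a comparison principle. Let $U$ be convex, with $\partial_a\partial_bU\le0$ for $a\ne b$. Suppose that, componentwise,
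\be
dz\le dB-\nabla U(z)\,d\tau,\qquad d\bar z\ge dB-\nabla U(\bar z)\,d\tau,\qquad z(0)\le\bar z(0).
\ee
Then $z\le\bar z$ at all times. Indeed, put $v=z-\bar z$ and let $\mathcal H$ be the Hessian of $U$ averaged over the segment from $\bar z$ to $z$. Then $\frac12\partial_\tau|v_+|^2\le-v_+\cdot\mathcal Hv\le-v_+\cdot\mathcal Hv_+\le0$. The potentials of both Eqs.~(\ref{x}) and (\ref{u}) have the required properties. For the former, $\partial_a\partial_b\Omega=\gamma[\sinh^{-2}(x_a+x_b)-\sinh^{-2}(x_a-x_b)]\le0$.

The drift in Eq.~(\ref{x}) exceeds that in Eq.~(\ref{u}) by $1+R_a$, where
\be
R_a=(\coth2x_a-1)+\frac\gamma2\sum_{b\ne a}[\coth(x_a+x_b)-1]\ge0 .
\ee
Hence $x_a\ge u_a+\tau$. Moreover $R_a\le4N/(e^{4\omega}-1)\le1/t$ whenever all levels are at least $\omega$.

For the opposite bound, apply the maximal inequality to the supermartingale above with $\lambda=1$. With probability at least $1-1/t$ we have $u_1(\tau)\ge-\tau/2-3\omega$ for all $\tau\le t$. On this event $\bar z_a=u_a+\tau+4\omega+\tau/t$ is at least $\omega$, so it is a supersolution of Eq.~(\ref{x}) and $x\le\bar z$. Since $e^{-2x_1}\le g\le4Ne^{-2x_1}$, the variable $X=S\sqrt t=-\frac12\ln g-t$ satisfies
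\be\label{Xu}
X\ge u_1(t)-\omega,\qquad \Prob\big(X>u_1(t)+5\omega\big)\le1/t .
\ee

We also need a tail bound. Each of $X$, $u_1(t)$ and $y_1(t)$ obeys
\be\label{tails}
\Prob\big(|\cdot|\ge s\sqrt t\,\big)\le Ce^{-s\sqrt\omega/2},\qquad s\ge3\sqrt\omega .
\ee
The lower tails follow from Eq.~(\ref{V}) with $\lambda=\sqrt{\omega/t}$, together with Eqs.~(\ref{major}) and (\ref{Xu}). For the upper tails, note that $u_1\le y_1\le B_1$ and that the drift of $x_1$ is at most $\coth2x_1$. Starting from the last time at which $x_1\le\omega$, we get $X\le\omega+1+\max_{\tau\le t}[B_1(t)-B_1(\tau)]$. This maximum is distributed as $|B_1(t)|$.

\subsection{Exact relations}

It remains to compare $u_1$ with $y_1$. Define
\be
\psi_\eta(v)=\frac\eta2\ln(1+e^{2v/\eta}),\qquad\psi_0(v)=v_+,\qquad
Z_\eta(r;u)=\exp\Big[-\gamma\sum_a\psi_\eta(r-u_a)\Big].
\ee
When the second argument is omitted, $Z_\eta$ is evaluated on the system with the same $\eta$. From $\psi_1\ge\psi_0$ and Eq.~(\ref{major}),
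\be\label{Zorder}
0\le Z_1(r;u)\le Z_0(r;y)\le1 .
\ee

Let $\mathcal G$ be the generator of Eq.~(\ref{u}). Put $v_a=e^{2u_a/\eta}$, $z=e^{2r/\eta}$ and $q_a=\psi_\eta'(r-u_a)=z/(z+v_a)$. The drift of $u_a$ is $\gamma\sum_{b\ne a}v_a/(v_a-v_b)$, and $(v_aq_a-v_bq_b)/(v_a-v_b)=q_aq_b$. Differentiation then gives
\be\label{gen}
\mathcal GZ_\eta^p=\tfrac12\partial_r^2Z_\eta^p-\gamma^2p(p-1)\,Z_\eta^p\sum_{a<b}q_aq_b .
\ee
The right side is bounded and continuous, so we may average It\^o's formula. For $p=1$ we get the heat equation, and therefore
\be\label{heat}
\langle Z_\eta(r)\rangle_\tau=\int\frac{dv}{\sqrt{2\pi\tau}}\,e^{-(r-v)^2/2\tau}\,h_\eta(v),\qquad h_\eta=e^{-\gamma n\psi_\eta}.
\ee
This is an exact finite-$n$ counterpart of the large-$n$ Cole-Hopf solution of Ref.~\cite{ledoussal}.

For $p>1$ let $W=\langle Z_\eta^p\rangle$ and $Q=\sum_aq_a$, so that $W'=-p\gamma\langle Z_\eta^pQ\rangle$. We have $2\sum_{a<b}q_aq_b\ge Q^2-Q$ and $\langle Z_\eta^pQ^2\rangle\ge\langle Z_\eta^pQ\rangle^2/W$. Equation (\ref{gen}) yields
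\be
2\partial_\tau W\le W''-(1-1/p)\,W'^2/W-\gamma(p-1)W' .
\ee
Thus $W^{1/p}$ is a bounded subsolution of a heat equation with constant drift, with initial value $h_\eta$. The maximum principle gives
\be\label{power}
\langle Z_\eta(r)^p\rangle_\tau\le\big\langle Z_\eta\big(r-\gamma(p-1)\tau/2\big)\big\rangle_\tau^{\,p}.
\ee

Finally, let $u'$ be an independent system (\ref{u}) with $M$ levels, and put
\be
\mathcal K_\eta(u,u')=\exp\Big[-\gamma\sum_{a,j}\psi_\eta(r-u_a-u'_j)\Big].
\ee
This is the Cauchy kernel of Jack polynomials, a standard source of dualities \cite{jack}. With $q_{aj}=\psi'_\eta(r-u_a-u_j')$, the same calculation gives
\be
\frac{\mathcal G\mathcal K_\eta}{\mathcal K_\eta}=\frac12\sum_{a,j}\big[\gamma^2q_{aj}^2-\gamma\psi_\eta''(r-u_a-u'_j)\big]
+\gamma^2\sum_a\sum_{i<j}q_{ai}q_{aj}+\gamma^2\sum_j\sum_{a<b}q_{aj}q_{bj}.
\ee
This expression is symmetric in the two systems. Hence $\langle\mathcal K_\eta(u(\tau),u'(\tau'))\rangle$ depends only on $\tau+\tau'$, and
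\be\label{dual}
G_\eta(r)\equiv\langle Z_\eta(r)^M\rangle_t=\big\langle\mathcal K_\eta\big(u(t/2),u'(t/2)\big)\big\rangle .
\ee
Equations (\ref{heat}) and (\ref{dual}) extend to $\eta=0$ by bounded convergence.

\subsection{The short range repulsion}

Let $u$ have $N$ levels and choose $M=\lceil1/\gamma\rceil$, so that $1\le\gamma M\le4$. Then $Z_\eta(r)^M\le e^{-\omega}$ if $u_1\le r-\omega$, and $Z_\eta(r)^M\ge1-2Ne^{-2\omega}$ if $u_1>r+\omega$. For both $\eta=0$ and $\eta=1$,
\be\label{step}
\Prob(u_1>r+\omega)-1/t\le G_\eta(r)\le\Prob(u_1>r-\omega)+1/t .
\ee
The difference $\Delta=G_0-G_1$ is nonnegative by Eq.~(\ref{Zorder}). We will show that
\be\label{goal}
\Delta(r)\le C\omega^{9/2}/\sqrt t\qquad\text{for all }r=s\sqrt t .
\ee
For $|s|>4\sqrt\omega$ this follows from Eqs.~(\ref{tails}) and (\ref{step}), so we take $|s|\le4\sqrt\omega$.

Set $\tau=t/2$, and let $y'$ be the system (\ref{y}) coupled to $u'$. At time $\tau$,
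\be
\mathcal K_0(y,y')=\prod_jZ_0(r-y_j';y),\qquad \mathcal K_1(u,u')=\prod_aZ_1(r-u_a;u'),
\ee
\be
\mathcal K_1(u,y')=\prod_jZ_1(r-y'_j;u)\le\prod_aZ_0(r-u_a;y').
\ee
In Eq.~(\ref{dual}) we add and subtract $\mathcal K_1(u,y')$. By Eq.~(\ref{Zorder}), each resulting difference of products is at most the sum of the differences of the factors. The primed and unprimed systems are independent, so
\be\label{split}
\Delta(r)\le\Big\langle\sum_{j=1}^M\Delta_N(r-y_j')\Big\rangle+\Big\langle\sum_{a=1}^N\Delta_M(r-u_a)\Big\rangle ,
\ee
where $\Delta_n(\rho)=\langle Z_0(\rho)-Z_1(\rho)\rangle_\tau$ for $n$ levels.

The function $\Delta_n$ is known from Eq.~(\ref{heat}). Put $\chi_n=\min(1,\eps n)$ and let $0\le\lambda\le4\sqrt{\omega/t}$, so that $\lambda\omega\le1$. Since $0\le h_0-h_1\le\min(1,\gamma ne^{-2|v|})$,
\be\label{h}
\int(h_0-h_1)\,e^{\lambda|v|}dv\le C\omega\chi_n .
\ee
Using $e^{-v^2/2\tau}\le e^{\lambda v+\lambda^2\tau/2}$ in Eq.~(\ref{heat}), we get
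\be\label{Dn}
\Delta_n(\rho)\le C\omega\chi_n\,t^{-1/2}\,e^{\lambda\rho+\lambda^2\tau/2}.
\ee

We next bound the sums over levels, for $\eta=0$ or $1$ and $t^{-1/2}\le\lambda\le4\sqrt{\omega/t}$. Let $n_*=\lceil4\omega/\eps\rceil$, and note that $\min(n,n_*)\le n_*\chi_n$. For $a>n_*$ we have $\lambda\gamma(a-1)\tau\ge2\omega$, and Eq.~(\ref{V}) gives
\be\label{high}
\Big\langle\sum_{a>n_*}e^{-\lambda u_a}\Big\rangle\le Ce^{-\omega}e^{\lambda^2\tau/2}.
\ee
Let $\nu(\rho)$ count the levels with $a\le n_*$ that lie below $\rho$. Because $\gamma/\lambda\ge1/n_*$,
\be
1-Z_\eta(\rho+1/\lambda)\ge1-e^{-\nu(\rho)/n_*}\ge\nu(\rho)/2n_* .
\ee
Multiply by $\lambda e^{-\lambda\rho}$, integrate, and use Eq.~(\ref{heat}):
\be\label{low}
\Big\langle\sum_{a\le n_*}e^{-\lambda u_a}\Big\rangle\le2e\,n_*e^{\lambda^2\tau/2}\,\lambda\!\int e^{-\lambda v}(1-h_\eta)\,dv\le Cn_*\chi_n\,e^{\lambda^2\tau/2}.
\ee
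The last step uses Eq.~(\ref{h}) and $\lambda\int e^{-\lambda v}(1-h_0)\,dv=\gamma n/(\gamma n+\lambda)\le\chi_n$.

Now insert these bounds in Eq.~(\ref{split}). For $s\le-1$ take $\lambda=|s|/\sqrt t$. For $s>-1$ use Eq.~(\ref{Dn}) with $\lambda=0$ for the first $n_*$ levels and with $\lambda=t^{-1/2}$ for the others, noting that $e^{s-\omega}\le C$. In both cases
\be\label{Delta}
\Delta(r)\le C\omega\,n_*\chi_N\,t^{-1/2}e^{-s_-^2/2},\qquad s_-=\min(s,0).
\ee
If $\eps\ge1$, then $n_*\le5\omega$ and Eq.~(\ref{goal}) follows.

If $\eps<1$, Eq.~(\ref{Delta}) gives
\be\label{DL}
\Delta(r)\le C\omega^2\Lambda(s)/\sqrt t,\qquad\Lambda(s)=\chi_N\,e^{-s_-^2/2}/\eps .
\ee
The function $\Lambda$ can be large, but only where $G_1$ is small. To see this, use Eq.~(\ref{power}) at time $t$ with $p=1+2/(\eps\sqrt\omega)$. We have $p\le M$ because $\gamma p\le3/\sqrt t$. The shift in Eq.~(\ref{power}) is $\sqrt{t/\omega}$, and Eq.~(\ref{heat}) gives
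\be
1-\big\langle Z_1(r-\sqrt{t/\omega}\,)\big\rangle_t\ge\big(1-e^{-\eps N/\sqrt\omega}\big)\,\Phi\big(s-2/\sqrt\omega\big)\ge c\,\chi_N\,e^{-s_-^2/2}/\omega .
\ee
Therefore $G_1(r)\le\exp[-c\Lambda(s)/\omega^{3/2}]$, where we may take $c\le1$.

Put $\Lambda_*=\omega^{5/2}/c$. If $\Lambda(s)\le\Lambda_*$, Eq.~(\ref{DL}) gives Eq.~(\ref{goal}). Otherwise, since $\Lambda(-4\sqrt\omega)\le Ne^{-8\omega}<1$, there is a point $r_*<r$ in our range at which $\Lambda=\Lambda_*$. As $G_0$ is nonincreasing,
\be
\Delta(r)\le G_0(r_*)=G_1(r_*)+\Delta(r_*)\le e^{-\omega}+C\omega^{9/2}/\sqrt t .
\ee
This proves Eq.~(\ref{goal}).

Combining Eqs.~(\ref{Xu}), (\ref{step}) and (\ref{goal}), we find
\be
\Prob(y_1>r+3\omega)-C\omega^{9/2}/\sqrt t\le\Prob(X>r)\le\Prob(y_1>r-7\omega)+3/t ,
\ee
which implies Eq.~(\ref{main}). By Eq.~(\ref{main}), the absolute difference of the distribution functions of $S$ and $Y_1$ has integral at most $C\delta\sqrt\omega$ over $|s|\le3\sqrt\omega$. Equation (\ref{tails}) controls the rest of the line, and Eq.~(\ref{moments}) follows.

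\section{Results and discussions}

\subsection{The crossover}

With $\gamma\propto\xi/L$ the parameter of the distribution is
\be
\eps\propto\sqrt{\xi L_z}/L .
\ee
Let $L\to\infty$ at fixed disorder and fixed $\eps$. Then $S$ converges to the law $F_\eps$ of Eq.~(\ref{Finf}), together with all its moments. Here we use Eqs.~(\ref{main}) and (\ref{moments}) and the bounds
\be\label{gauss}
F_{N,\eps}(s)\le1-\Phi(s),\qquad1-F_{N,\eps}(s-1)\le\frac{\Phi(s)}{1-e^{-\eps}},
\ee
which are uniform in $N$. The first follows from $y_1\le B_1$, and the second from Eq.~(\ref{heat}) and Markov's inequality.

The shape of $P(\ln g)$ therefore changes at $L_z\sim L^2/\xi$. A large sample of any fixed aspect ratio has $\eps\ll1$ and lies on the 3D side.

\subsection{Long samples}

Let $\eps\ge1$ and $s\le\eps/2$. In the terms $k\ge2$ of Eq.~(\ref{Finf}) we may take ${\rm Re}\,w=s$. Each is then at most $(3/\eps)^k\varphi(s)\varphi(s-\eps)/k!$ in modulus. The term $k=1$ is elementary. Using Eq.~(\ref{gauss}) for $s>\eps/2$, we find for all $s$
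\be\label{long}
F_\eps(s)=1-\Phi(s)-\varphi(s)/\eps+O(e^{-\eps^2/8}).
\ee
The explicit terms correspond to the density $(1-s/\eps)\varphi(s)$. Up to corrections exponentially small in $\eps^2$, the first three cumulants of $F_\eps$ are $-1/\eps$, $1-1/\eps^2$ and $-2/\eps^3$. The log-normal distribution is recovered as $\eps\to\infty$, and the skewness of $\ln g$ vanishes as $2/\eps^3$.

The analytic formula of Ref.~\cite{mmw} is
\be
P(\ln g)\propto\big[4x_{\rm 2min}^2-\ln^2(g/4)\big]\,e^{-\frac\Gamma4[1/\Gamma+\ln(g/4)]^2},\qquad x_{\rm 2min}=\frac{1+\Gamma+\gamma}{2\Gamma}.
\ee
For $t\to\infty$ at fixed $\eps$ it becomes proportional to $(\eps-s)\varphi(s)$. It thus has the form of the terms $k\le1$ of Eq.~(\ref{Finf}), and is accurate for $L_z\gg L^2/\xi$.

\subsection{Cubic samples}

For $\eps\ll1$ all orders are needed. Let $s\le-1$, $\Lambda_0=\varphi(s)/\eps$ and $\zeta=\eps+1/(N\eps)$. Put $w_j=s+i\kappa_j$ in Eq.~(\ref{FN}). The $k$th term becomes $(-\Lambda_0)^k/k!$ times the average, over independent standard Gaussian $\kappa_j$, of
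\be
D(w)\prod_{m=0}^{k-1}\Big(1-\frac mN\Big)_+\frac{\varphi(s-m\eps)}{\varphi(s)}\;
\prod_{j=1}^k\Big[1+\frac{\eps}{(k-1)\eps-w_j}\Big]\frac{N\eps}{N\eps-w_j}.
\ee
Each square bracket is within $\min(\eps,1/k)$ of unity, and every other factor has modulus at most one. The average of $1-D$ is $O(k^2\eps)$. Adding the deviations of all factors, we see that the average is $1+O(k^3|s|\zeta)$. Hence
\be
\big|F_{N,\eps}(s)-e^{-\Lambda_0}\big|\le C|s|\,\zeta\,\Lambda_0(1+\Lambda_0)^2e^{\Lambda_0}.
\ee
For a cube $\eps$ and $\zeta$ are of order $L^{-1/2}$. We use this bound up to $\Lambda_0=\frac12\ln(1/\zeta)$, and monotonicity beyond. Together with Eq.~(\ref{main}) it gives, uniformly in $s$,
\be\label{cube}
\Prob\big(\ln g<-2t-2s\sqrt t\,\big)=\exp[-\varphi(s_-)/\eps]+O(L^{-1/4}\ln^4L).
\ee

To compare with Ref.~\cite{dm}, define $s_0>0$ by $\varphi(s_0)=\eps$, so that $s_0^2\simeq\ln L$. At $s=-s_0+v/s_0$ we have $\Lambda_0=e^{v-v^2/2s_0^2}$. Thus $\ln g$ approaches a Gumbel form with center $-2t+2s_0\sqrt t$ and scale $2\sqrt t/s_0$. The moments converge too, by Eq.~(\ref{tails}) and because the error in Eq.~(\ref{cube}) decays as a power of $L$. We get
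\be
{\rm var}\ln g\simeq\frac{\pi^2}3\,\frac{|\langle\ln g\rangle|}{\ln|\langle\ln g\rangle|},
\ee
and the Gumbel skewness $1.1395\dots$. The scaling and the skewness found by Douglas and Muttalib are therefore those of the small-$\eps$ end of the crossover. The relation ${\rm var}\ln g\approx|\langle\ln g\rangle|$ of Ref.~\cite{mmw} does not hold asymptotically.

\subsection{Small conductances}

At every fixed $\eps$ the limiting law has a cubic tail on the side of small $g$:
\be\label{cubic}
\ln F_\eps(s)\simeq-s^3/6\eps,\qquad s\to+\infty .
\ee
A tail of this type is known for the one dimensional Coulomb gas in equilibrium \cite{dhar}.

For the upper bound, stop the recursion (\ref{rec}) at the $k$ for which $(k-\frac12)\eps$ is closest to $s$. Put the contours of $I_k^+$ and of all $I_j^-$ with $j>k$ on ${\rm Re}\,w=(k-\frac12)\eps$. For large $N$ the term with $j\ge k$ variables is at most $(C_\eps^j/j!)\exp[-\frac12\sum_{m<k}(s-m\eps)^2]$. The sum is at most $\exp[-s^3/6\eps+O(s^2)]$.

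For the lower bound, take $t=1$ and $\gamma=\eps$ in Eq.~(\ref{y}). Put $\eps'=1/s$ and $s'=s+2\sqrt{\ln s}$, and add to $B_a$ the drift $\theta_a=[s'-(\eps-\eps')(a-1)]_+$. Level $a$ now has drift at least $s'+\eps'(a-1)$. The levels are monotone in their drifts, by the comparison principle of Sec.~V\,B and the limit $\eta\to0$. Equation (\ref{gauss}) with $\eps'$ then shows that $y_1>s$ with probability at least $1/2$, for large $s$. The Cameron-Martin formula gives $F_{N,\eps}(s)\ge1-\Phi(|\theta|)$. Since $\sum_{a\ge1}\theta_a^2\simeq s^3/3\eps$, Eq.~(\ref{cubic}) follows.

\section{Summary and conclusion}

We have obtained the conductance distribution of the two parameter generalized DMPK equation in the insulating limit, keeping the interaction between all levels. The result is Eq.~(\ref{FN}), or Eq.~(\ref{Finf}) for many channels, and its error is bounded by Eq.~(\ref{main}). One family of functions covers all shapes from the cube to the wire, with a crossover at $L_z\sim L^2/\xi$. The two earlier approximations describe opposite ends of this family.

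The error bound is asymptotic, and we have not tried to optimize its constant or its power of the logarithm. It does not cover the critical regime or resolve the rare samples with $g\sim1$.

Our results concern Eq.~(\ref{gdmpk}), whose relation to the Anderson model remains phenomenological \cite{revisited}. Simulations of that model give ${\rm var}\ln g\propto L^{2/5}$ for cubes \cite{somoza}, whereas Eq.~(\ref{gdmpk}) gives $L/\ln L$. If the numerical exponent persists at large $L$, the discrepancy must come from the equation or from the model for $K$, since the solution is now controlled. Simulations of bars with $L_z\sim L^2/\xi$ would provide a further test.

\begin{thebibliography}{99}
\bibitem{dmpk} O. N. Dorokhov, JETP Lett. \textbf{36}, 318 (1982); P. A. Mello, P. Pereyra and N. Kumar, Ann. Phys. (N.Y.) \textbf{181}, 290 (1988).
\bibitem{exact} C. W. J. Beenakker and B. Rejaei, Phys. Rev. B \textbf{49}, 7499 (1994); M. Caselle, Phys. Rev. Lett. \textbf{74}, 2776 (1995).
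\bibitem{markos} P. Marko\v{s}, Phys. Rev. B \textbf{65}, 104207 (2002).
\bibitem{somoza} A. M. Somoza, J. Prior and M. Ortu\~no, Phys. Rev. B \textbf{73}, 184201 (2006).
\bibitem{gdmpk} K. A. Muttalib and J. R. Klauder, Phys. Rev. Lett. \textbf{82}, 4272 (1999); K. A. Muttalib and V. A. Gopar, Phys. Rev. B \textbf{66}, 115318 (2002).
\bibitem{brndiar} J. Brndiar, R. Derian and P. Marko\v{s}, arXiv:0706.1616.
\bibitem{mmw} K. A. Muttalib, P. Marko\v{s} and P. W\"olfle, Phys. Rev. B \textbf{72}, 125317 (2005); see also P. Marko\v{s}, K. A. Muttalib, P. W\"olfle and J. R. Klauder, arXiv:cond-mat/0410372.
\bibitem{dm} A. Douglas and K. A. Muttalib, Phys. Rev. B \textbf{80}, 161102(R) (2009), arXiv:0910.4692; Phys. Rev. B \textbf{82}, 035121 (2010), arXiv:1007.1438.
\bibitem{ledoussal} P. Le Doussal, Phys. Rev. E \textbf{105}, L012103 (2022), arXiv:2108.09515.
\bibitem{flack} A. Flack, P. Le Doussal, S. N. Majumdar and G. Schehr, Phys. Rev. E \textbf{107}, 064105 (2023), arXiv:2301.08552.
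\bibitem{cepa} E. C\'epa and D. L\'epingle, Probab. Theory Relat. Fields \textbf{107}, 429 (1997); D. L\'epingle, arXiv:0910.1820, Theorem 1, Lemma 2 and Proposition 5.
\bibitem{palpitman} S. Pal and J. Pitman, Ann. Appl. Probab. \textbf{18}, 2179 (2008).
\bibitem{bose} C. A. Tracy and H. Widom, J. Phys. A \textbf{41}, 485204 (2008); A. Borodin and I. Corwin, Probab. Theory Relat. Fields \textbf{158}, 225 (2014), Proposition 6.2.3.
\bibitem{tw} C. A. Tracy and H. Widom, Commun. Math. Phys. \textbf{279}, 815 (2008).
\bibitem{jack} I. G. Macdonald, \textit{Symmetric Functions and Hall Polynomials}, 2nd ed. (Oxford, 1995), Chap. VI; P. Desrosiers, arXiv:0801.3438.
\bibitem{dhar} A. Dhar, A. Kundu, S. N. Majumdar, S. Sabhapandit and G. Schehr, Phys. Rev. Lett. \textbf{119}, 060601 (2017).
\bibitem{revisited} A. Douglas, P. Marko\v{s} and K. A. Muttalib, arXiv:1303.5140.
\end{thebibliography}
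\end{document}
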